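\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Emin}{E_{\min}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\title[Low energy levels of harmonic spheres]{Low energy levels of harmonic
spheres in $3$-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

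\begin{document}

\begin{abstract}
We give a short proof of Rupflin's theorem that the energies of harmonic spheres
in an analytic $3$-manifold do not accumulate at twice the least energy $\Emin$,
provided the spheres of energy $\Emin$ are unbranched and non-degenerate and meet
transversally. In place of a gluing construction we use a scalar differential
inequality for the distance from a harmonic sphere to a fixed minimal surface,
together with a Fourier expansion on the central circle of a neck.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $(N,g_N)$ be a closed Riemannian manifold, regarded as a submanifold of some
$\R^n$. A \emph{harmonic sphere} is a critical point $u:S^2\to N$ of
$$E(u)=\frac12\int_{S^2}\abs{\na u}^2 .$$
Non-constant harmonic spheres are branched minimal immersions. Their energies form
the \emph{energy spectrum} $\Xi_E(N)$, which we assume to be non-empty and which
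then has a least element $\Emin>0$.

Simon and Lin conjectured that $\Xi_E(N)$ has no accumulation points if $N$ is
analytic, see \cite{R}. Below $2\Emin$ this follows from bubble tree compactness
and Simon's {\L}ojasiewicz inequality \cite{Simon}. At the level $2\Emin$ a
sequence of harmonic spheres can break into two spheres, and Simon's inequality no
longer applies. Our purpose is to give a short proof of the following result,
which is \cite[Theorem 1.1]{R}.

\begin{thm}[Rupflin]\label{thm:E}
Let $(N,g_N)$ be a closed analytic $3$-manifold such that
\begin{enumerate}
\item[(i)] every harmonic sphere of energy $\Emin$ is unbranched and
non-degenerate;
\item[(ii)] all intersections and self-intersections of these spheres are
transversal.
\end{enumerate}
Then $\Xi_E(N)$ does not accumulate at $2\Emin$.
\end{thm}

As in \cite{R}, a harmonic sphere $\om$ is \emph{non-degenerate} if the kernel of
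$d^2E(\om)$ contains only the fields obtained by varying $\om$ through M\"obius
transformations of the domain. Assumption (ii) means that different sheets through
a point have different tangent planes. In other words, if $\om,\om'$ have energy
$\Emin$ and satisfy $\om(x)=\om'(x')$ and $d\om(T_xS^2)=d\om'(T_{x'}S^2)$, then
they embed suitable neighbourhoods of $x$ and $x'$ onto the same surface.

Rupflin constructs a manifold of approximate solutions by gluing, expands the
energy and its variations along it, and obtains Theorem \ref{thm:E} from the
resulting {\L}ojasiewicz estimates for almost harmonic maps. Recent notes of Yin
\cite{Yin-notes} record an AI-generated proof that, in any closed analytic target,
the energy is eventually constant along harmonic spheres which break into two
spheres. This gives Theorem \ref{thm:E} in all dimensions and without (i) and
(ii), through an analysis of the gluing equation that takes more than a hundred
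pages. We recover neither Rupflin's quantitative estimates nor this more general
statement. Our point is that Theorem \ref{thm:E} itself needs no gluing.

We identify $S^2$ with $\C\cup\{\infty\}$ and describe the relevant degeneration
in a way that treats the two spheres alike.

\begin{defn}\label{def:pair}
Harmonic spheres $u_j$ \emph{converge to the pair} $(\om^+,\om^-)$ of non-constant
harmonic spheres if $E(u_j)\to E(\om^+)+E(\om^-)$ and if there are $L_j\to\infty$
for which the maps
\begin{equation}\label{def:upm}
u_j^+(z):=u_j(e^{L_j}z),\qquad u_j^-(z):=u_j(e^{-L_j}/z)
\end{equation}
satisfy $u_j^\pm\to\om^\pm$ in $C^\infty_{loc}(S^2\setminus\{0\})$.
\end{defn}

Theorem \ref{thm:E} follows from two statements about such sequences, neither of
which requires analyticity. The first concerns two copies of one sphere which are
attached along the same sheet, with either orientation.

\begin{thm}\label{thm:same}
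Let $\om$ be an unbranched non-degenerate harmonic sphere in a closed $3$-manifold
and let $M$ be a holomorphic or antiholomorphic diffeomorphism of $S^2$ with
$M(0)=0$. If harmonic spheres $u_j$ converge to the pair $(\om,\om\circ M)$, then
for large $j$ we have $u_j=\om\circ v_j$ with $v_j$ rational of degree $2$. In
particular $E(u_j)=2E(\om)$.
\end{thm}

This statement is contained in \cite[Theorems 1.3 and 1.5]{R}, and its new proof
is our main contribution. We show that the signed distance $f_j$ from $u_j$ to
$\om$ vanishes identically, since otherwise a multiple of $f_j$ would converge to
a non-trivial normal Jacobi field. Producing Jacobi fields by rescaling heights is
a familiar device for embedded minimal surfaces, see e.g.\
\cite[Section 11.1]{CM}, where it relies on the ordering of the sheets and on
Harnack's inequality. Our surfaces may cross themselves and branch, so we treat
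$f_j$ as a function on the domain instead. There it satisfies a Caccioppoli
inequality, in the spirit of Allard's estimate of tilt by height \cite{Allard},
which holds across the neck whatever its shape.

The second statement excludes transversal sheets.

\begin{thm}[Yin]\label{thm:planes}
Suppose that harmonic spheres $u_j$ in a closed $3$-manifold converge to a pair
$(\om^+,\om^-)$ with $d\om^\pm(0)\neq0$. Then $\om^+(0)=\om^-(0)$ and
$d\om^+(T_0S^2)=d\om^-(T_0S^2)$.
\end{thm}

This is \cite[Corollary 1.5]{Yin-neck}; see also \cite[Theorem 1.7]{R} and
\cite{QY}. We follow Yin's idea of rescaling the centre of the neck and using the
conformality of the limit. His proof rests on a higher order expansion along the
whole neck, obtained by repeatedly solving Poisson equations. We only need an
$L^2$ limit on one circle, which we find by integrating a first order ODE for each
Fourier coefficient.

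\textbf{Outline of the paper:}\\
Section \ref{sect:trees} recalls the classical results on harmonic maps that we
use and reduces the problem to sequences as in Definition \ref{def:pair}. Three
key lemmas are stated in Section \ref{sect:key-lemmas}, and the theorems are
deduced from them in Section \ref{sect:main-proofs}. The lemmas are proved in
Sections \ref{sect:neck} and \ref{sect:distance}.

\section{Bubble trees with two components}\label{sect:trees}

In any conformal metric on the domain a harmonic map satisfies
$\abs{\Delta u}\leq C\abs{\na u}^2$. We also use the following facts.

\begin{enumerate}
\item[(F1)] Harmonic spheres are weakly conformal \cite{SU}. For any metric $g$ on
$S^2$, a harmonic map $v:S^2\to(S^2,g)$ is holomorphic or antiholomorphic
\cite{EW}, so that $E(v)=\abs{\deg v}\Area(S^2,g)$.

\item[(F2)] There is $\eps_0>0$ such that harmonic maps $u:\DD_1\to N$ from the
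unit disc with $E(u)\leq\eps_0$ satisfy
$\norm{\na u}_{C^k(\DD_{1/2})}\leq C_k\norm{\na u}_{L^2(\DD_1)}$ for all $k\geq0$
\cite{SU}.

\item[(F3)] Let $u_j$ be harmonic spheres of bounded energy. Along a subsequence
there are non-constant harmonic spheres $\om_1,\dots,\om_m$, M\"obius
transformations $M_j^1,\dots,M_j^m$ and a finite set $S\subset S^2$ such that
$$u_j\circ M_j^i\to\om_i\ \text{ in }C^\infty_{loc}(S^2\setminus S),\qquad
E(u_j)\to\sum_{i=1}^m E(\om_i),$$
and such that for $i\neq k$ the sequence $(M_j^i)^{-1}\circ M_j^k$ leaves every
compact subset of the M\"obius group \cite{DT,Parker}.

\item[(F4)] If $N$ is analytic and harmonic spheres $u_j$ converge smoothly to
$u$, then $E(u_j)=E(u)$ for large $j$, see \cite[Theorem 3]{Simon} or
\cite[Theorem 1]{Feehan}.
\end{enumerate}

Given $L_j$, we write points in the domain of $u_j$ as $e^{t+i\theta}$. Then
\eqref{def:upm} reads
\begin{equation}\label{eq:coords}
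u_j(e^{t+i\theta})=u_j^\pm(z)\quad\text{for } z=e^{-L_j\pm(t+i\theta)} .
\end{equation}
The circle $\{t=0\}$ cuts the domain into two halves $\{\pm t\geq0\}$, each of
which is given in its own coordinate $z$ by
$$\Om_j:=\{z\in S^2:\abs{z}\geq e^{-L_j}\}.$$

\begin{lemma}\label{lemma:reduction}
Let $u_j$ be harmonic spheres with $E(u_j)\to2\Emin$. After passing to a
subsequence and precomposing with M\"obius transformations, the $u_j$ converge
either smoothly or to a pair of harmonic spheres of energy $\Emin$.
\end{lemma}

\begin{proof}
In (F3) we have either $m=1$, or $m=2$ and $E(\om_1)=E(\om_2)=\Emin$. If $m=1$,
the energy of $u_j\circ M_j^1$ on a small neighbourhood $U$ of $S$ tends to
$E(\om_1;U)<\eps_0$, and (F2) gives smooth convergence on all of $S^2$.

Let $m=2$. By the singular value decomposition in $SL_2(\C)$, the map
$(M_j^1)^{-1}\circ M_j^2$ agrees, up to rotations on both sides, with
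$z\mapsto e^{-2L_j}/z$ for some $L_j\to\infty$. These rotations subconverge, so we
may absorb them into $M_j^1$ and $M_j^2$. After replacing $u_j$ by
$u_j(M_j^1(e^{-L_j}\,\cdot))$ we thus have $u_j^\pm\to\om^\pm$ smoothly away from a
finite set $S\ni0$, where $E(\om^\pm)=\Emin$. Since
$E(u_j)=\sum_\pm E(u_j^\pm;\Om_j)$, on a small neighbourhood $U$ of $S$ we get
$$\sum_\pm E(u_j^\pm;\Om_j\cap U)\to\sum_\pm E(\om^\pm;U)<\eps_0 .$$
By (F2) the convergence is therefore smooth near $S\setminus\{0\}$ as well.
\end{proof}

\section{Key lemmas}\label{sect:key-lemmas}

From now on statements about a sequence are meant for all large $j$, and constants
$C$ may depend on the sequence but not on $j$. Derivatives and norms on $S^2$ refer
to the round metric.

The first lemma is a form of the usual decay estimate on necks. All that matters
about the exponent $\frac43$ is that it lies strictly between $1$ and $2$.

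\begin{lemma}\label{lemma:neck}
If harmonic spheres $u_j$ converge to a pair $(\om^+,\om^-)$, then
\begin{equation}\label{est:decay}
\abs{\partial_tu_j}^2+\abs{\partial_\theta u_j}^2\leq Ce^{\frac43(\abs{t}-L_j)}
\quad\text{for }\abs{t}\leq L_j .
\end{equation}
Consequently $\om^+(0)=\om^-(0)$ and
\begin{equation}\label{est:halves}
\sup_{\Om_j}\abs{u_j^\pm-\om^\pm}\to0,\qquad
\norm{\na u_j^\pm}_{L^4(\Om_j)}\leq C .
\end{equation}
\end{lemma}

For the other two lemmas let $\om$ be an unbranched harmonic sphere in a
$3$-manifold $N$, with induced metric $g=\om^*g_N=\frac12\abs{\na\om}^2g_{S^2}$. As
$S^2$ is simply connected, $\om$ has a global unit normal $\nu$. We write $\II$ for
its second fundamental form and set
$$V:=\abs{\II}^2+\Ric(\nu,\nu),$$
so that $\Delta_g+V$ is the Jacobi operator of the area. We fix $\delta>0$ such
that
$$\Phi(x,s):=\exp_{\om(x)}(s\nu(x))$$
is an immersion of $S^2\times[-\delta,\delta]$, and give
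$T:=S^2\times(-\delta,\delta)$ the metric $\Phi^*g_N$. Then $\Phi:T\to N$ is a local
isometry and $s$ is the signed distance in $T$ from the embedded minimal sphere
$S^2\times\{0\}\cong(S^2,g)$.

\begin{lemma}\label{lemma:distance}
There are a constant $C$ and a bounded smooth function $W$ on $T$ with
$W(\cdot,0)=V$ such that every weakly conformal harmonic map $w=(v,f):S^2\to T$
satisfies
\begin{equation}\label{est:distance}
\big|\Delta f+\tfrac12\abs{\na w}^2\,W(w)f\big|\leq C\abs{\na f}^2 .
\end{equation}
\end{lemma}

Note that $w$ need not be a graph or even an immersion. The last lemma passes from
the second variation of the energy to that of the area. It is a special case of the
comparison due to Ejiri and Micallef \cite{EM}.

\begin{lemma}\label{lemma:jacobi}
If $\om$ is non-degenerate, then $F=0$ is the only solution of $\Delta_gF+VF=0$ on
$S^2$.
\end{lemma}

\section{Proof of the main theorems}\label{sect:main-proofs}

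\subsection{Proof of Theorem \ref{thm:same}}
Set $M^+:=\Id$ and $M^-:=M$, so that $\om^\pm=\om\circ M^\pm$.

We first lift $u_j$ to $T$. Fix $r>0$ such that $2r$ is less than both $\delta$
and the injectivity radius of $N$. For $x\in S^2$ and $\rho\leq2r$ the map $\Phi$
sends the ball $B_\rho((x,0))\subset T$ diffeomorphically onto
$B_\rho(\om(x))\subset N$. By \eqref{est:halves}, for $z\in\Om_j$ the point
$u_j^\pm(z)$ hence has a unique preimage in $B_r((M^\pm(z),0))$. This defines a
continuous lift of $u_j$ on each half of the domain. Since $M^\pm(0)=0$, on the
common boundary circle both lifts take values in $B_{2r}((0,0))$, so they agree
there. We obtain a map
$$w_j=(v_j,f_j):S^2\to T\quad\text{with}\quad\Phi\circ w_j=u_j,$$
which is smooth, harmonic and weakly conformal because $\Phi$ is a local isometry.
Define $w_j^\pm=(v_j^\pm,f_j^\pm)$ on all of $S^2$ as in \eqref{def:upm}. By
construction the distance between $w_j^\pm$ and $(M^\pm,0)$ tends to zero uniformly
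on $\Om_j$, and in particular $\norm{f_j}_{L^\infty(S^2)}\to0$.

We claim that
$$m_j:=\max_\pm\norm{f_j^\pm}_{L^4(S^2)}$$
vanishes for large $j$. Multiplying \eqref{est:distance} by $\abs{f_j}$ and
integrating gives
$$\int_{S^2}\abs{\na f_j}^2=-\int_{S^2}f_j\Delta f_j
\leq C\int_{S^2}\abs{\na u_j}^2f_j^2
+C\norm{f_j}_{L^\infty}\int_{S^2}\abs{\na f_j}^2 .$$
The last term can be absorbed on the left. Conformal invariance, H\"older's
inequality and \eqref{est:halves} then yield
\begin{equation}\label{est:caccioppoli}
\int_{S^2}\abs{\na f_j^+}^2=\int_{S^2}\abs{\na f_j^-}^2
\leq C\sum_\pm\int_{\Om_j}\abs{\na u_j^\pm}^2(f_j^\pm)^2\leq Cm_j^2 .
\end{equation}

Suppose that $m_j>0$ along a subsequence. We may assume that the maximum defining
$m_j$ is always attained for the same sign $\sigma$. The functions
$F_j:=f_j^\sigma/m_j$ have unit $L^4$ norm and are bounded in $H^1(S^2)$ by
\eqref{est:caccioppoli}. By Rellich's theorem they subconverge, weakly in $H^1$ and
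strongly in $L^4$, to some $F\neq0$. Applying \eqref{est:distance} to $w_j^\sigma$
and using \eqref{est:caccioppoli} once more, we find
$$\big\|\Delta F_j+\tfrac12\abs{\na u_j^\sigma}^2\,W(w_j^\sigma)F_j\big\|_{L^1(S^2)}
\leq Cm_j\to0 .$$
The coefficients converge locally uniformly away from $0$, so
$$\Delta F+\tfrac12\abs{\na\om^\sigma}^2\,(V\circ M^\sigma)F=0$$
weakly on $S^2\setminus\{0\}$. As $F\in H^1(S^2)$ and
$C_c^\infty(S^2\setminus\{0\})$ is dense in $H^1(S^2)$, the equation holds on all of
$S^2$, and $F$ is smooth. Since
$\frac12\abs{\na\om^\sigma}^2g_{S^2}=(M^\sigma)^*g$, the non-zero function
$F\circ(M^\sigma)^{-1}$ lies in the kernel of $\Delta_g+V$. This contradicts Lemma
\ref{lemma:jacobi} and proves the claim.

Thus $f_j\equiv0$ and $u_j=\om\circ v_j$, where $v_j:S^2\to(S^2,g)$ is harmonic. By
(F1) it is holomorphic or antiholomorphic, and it is holomorphic because
$v_j^+\to\Id$ away from $0$. Finally $E(u_j)=\deg(v_j)E(\om)$ tends to $2E(\om)$, so
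$\deg v_j=2$ for large $j$. \qed

\subsection{Proof of Theorem \ref{thm:planes}}
Lemma \ref{lemma:neck} gives $\om^+(0)=\om^-(0)=:p$. The tangent planes
$P^\pm:=d\om^\pm(T_0S^2)$ are spanned by the real and imaginary parts of the non-zero
vectors
$$a^\pm:=\pm2\,\partial_z\om^\pm(0)\in T_pN\otimes\C .$$
We drop the index $j$, extend the inner product of $\R^n$ bilinearly to $\C^n$, and
consider
$$\phi:=\partial_tu-i\partial_\theta u=\sum_{k\in\mathbb Z}\phi_k(t)e^{ik\theta}.$$
Conformality of $u$ says that $\phi\cdot\phi=0$. Moreover
$(\partial_t+i\partial_\theta)\phi=(\partial_t^2+\partial_\theta^2)u$, so the harmonic
map equation and \eqref{est:decay} give
$$\abs{\phi_k'-k\phi_k}\leq Ce^{\frac43(\abs{t}-L)}
\quad\text{for }\abs{t}\leq L,\ k\in\mathbb Z .$$
Integrating from $0$ to $\pm\ell$, we obtain for all $k\geq1$ and
$0\leq\ell\leq L$
\begin{equation}\label{est:modes}
\big|e^L\phi_{\pm k}(0)-e^{L-k\ell}\phi_{\pm k}(\pm\ell)\big|
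\leq Ce^{-L/3}\int_0^\ell e^{(\frac43-k)t}\,dt,
\end{equation}
with $C$ independent of $k$ and $\ell$.

For $k\geq2$ we take $\ell=L$. Since $\abs{\phi}\leq C$ by \eqref{est:decay}, this
gives $e^L\abs{\phi_{\pm k}(0)}\leq Ck^{-1}e^{-L/3}$. The total contribution of these
modes to $e^L\phi(0,\cdot)$ therefore tends to zero in $L^2(S^1)$.

For $k=1$ we take $\ell=L-R$ with $R>0$ fixed, so that the right hand side of
\eqref{est:modes} is at most $Ce^{-R/3}$. By \eqref{eq:coords} we have
$\phi=\pm2z\,\partial_zu^\pm$, so $e^R\phi_{\pm1}(\pm\ell)$ is the mean value of
$\pm2\,\partial_zu^\pm$ over the circle $\abs{z}=e^{-R}$. Letting first $j\to\infty$
and then $R\to\infty$ shows that $e^L\phi_{\pm1}(0)\to a^\pm$.

The remaining coefficient $\phi_0(0)$ is the mean value of $\partial_tu(0,\cdot)$ and
is thus \emph{real}. The two preceding steps hence show that
$e^L\partial_\theta u(0,\cdot)=-\operatorname{Im}(e^L\phi(0,\cdot))$ is bounded in
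$L^2(S^1)$. As $\abs{\partial_tu}=\abs{\partial_\theta u}$, it follows that
$e^L\phi_0(0)$ is bounded, so it subconverges to some $b\in\R^n$. Altogether
$$e^L\phi(0,\cdot)\to\psi:=a^+e^{i\theta}+b+a^-e^{-i\theta}
\quad\text{in }L^2(S^1).$$
On the circle $\{t=0\}$ we have $u\to p$ uniformly by \eqref{est:halves}, so $\psi$
takes values in $T_pN\otimes\C$ and $b\in T_pN$. The identity $\psi\cdot\psi=0$,
inherited from $\phi$, amounts to
$$a^\pm\cdot a^\pm=0,\qquad a^\pm\cdot b=0,\qquad\abs{b}^2+2\,a^+\cdot a^-=0 .$$
If $b\neq0$, then $P^+$ and $P^-$ both equal the orthogonal complement of $b$ in the
$3$-dimensional space $T_pN$. If $b=0$, then the bilinear form vanishes on the complex
span of $a^+$ and $a^-$. Such a subspace of $T_pN\otimes\C\cong\C^3$ is contained in
its own orthogonal complement, so has dimension at most one. Hence $a^-\in\C a^+$, and
again $P^+=P^-$. \qed

\subsection{Proof of Theorem \ref{thm:E}}
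Suppose that $u_j$ are harmonic spheres whose energies differ from $2\Emin$ but tend
to this number. By Lemma \ref{lemma:reduction} and (F4) we may assume that they
converge to a pair $(\om^+,\om^-)$ of spheres of energy $\Emin$. These are unbranched
by (i), so Theorem \ref{thm:planes} shows that $(0,0)$ belongs to the compact set
$$Z:=\{(x,y)\in S^2\times S^2:\ \om^-(x)=\om^+(y),\
d\om^-(T_xS^2)=d\om^+(T_yS^2)\}.$$
By (ii), near each of its points $Z$ is the graph of a local diffeomorphism. Both
projections from the component of $Z$ through $(0,0)$ to $S^2$ are therefore
coverings, and hence diffeomorphisms. In other words $\om^-=\om^+\circ M$ for a
diffeomorphism $M$ with $M(0)=0$, and $M$ is holomorphic or antiholomorphic because
$\om^\pm$ are conformal immersions. As $\om^+$ is non-degenerate, Theorem
\ref{thm:same} gives $E(u_j)=2\Emin$ for large $j$, a contradiction. \qed

\section{Estimates on the neck}\label{sect:neck}

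We use the well known differential inequality for the angular energy, compare
\cite{LW,Parker}. It is particularly simple for conformal maps.

\begin{proof}[Proof of Lemma \ref{lemma:neck}]
We drop the index $j$ and, until \eqref{est:decay} is established, use the metric
$dt^2+d\theta^2$. By Definition \ref{def:pair} the energy of $u$ on
$\{\abs{t}\leq L-R\}$ tends to $\sum_\pm E(\om^\pm;\{\abs{z}\leq e^{-R}\})$, which is
as small as we like if $R$ is large. By conformality
$\abs{\Delta u}\leq C\abs{\na u}^2=2C\abs{u_\theta}^2$. Using (F2) we can thus fix
$R_0$ such that, for large $j$, the energy on $\{\abs{t}\leq L-R_0\}$ is at most
$\eps_0$ and
$$\abs{\Delta u}\leq\tfrac19\abs{u_\theta}\quad\text{for }\abs{t}\leq L-R_0 .$$
For these $t$ set $h(t):=\int_{S^1}\abs{u_\theta}^2d\theta$. Integration by parts and
Wirtinger's inequality $h\leq\int_{S^1}\abs{u_{\theta\theta}}^2d\theta$ give
$$\tfrac12h''=\int_{S^1}\big(\abs{u_{t\theta}}^2+\abs{u_{\theta\theta}}^2
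-u_{\theta\theta}\cdot\Delta u\big)\,d\theta
\geq\tfrac89\int_{S^1}\abs{u_{\theta\theta}}^2d\theta\geq\tfrac89h ,$$
that is $h''\geq(\frac43)^2h$. On $\{L-R_0-1\leq\abs{t}\leq L\}$ the smooth
convergence of $u^\pm$ bounds $\abs{\na u}$, so \eqref{est:decay} holds there. In
particular $h(\pm(L-R_0))\leq C$, and the maximum principle yields
$$h(t)\leq C\,\frac{\cosh(\frac43t)}{\cosh(\frac43(L-R_0))}
\leq Ce^{\frac43(\abs{t}-L)}\quad\text{for }\abs{t}\leq L-R_0 .$$
Since $\int_{S^1}\abs{\na u}^2d\theta=2h$, applying (F2) on unit discs proves
\eqref{est:decay} also for $\abs{t}\leq L-R_0-1$.

By \eqref{est:decay} the oscillation of $u$ on $\{\abs{t}\leq L-R\}$ is at most
$Ce^{-2R/3}$, with $C$ independent of $R$. Together with the uniform convergence
$u^\pm\to\om^\pm$ on $\{\abs{z}\geq e^{-R}\}$ for every $R$, this gives
$\om^+(0)=\om^-(0)$ and the first part of \eqref{est:halves}. Finally, in the
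coordinate $z$ the estimate \eqref{est:decay} reads
$\abs{\na u^\pm}^4\leq C\abs{z}^{-4/3}$ for $e^{-L}\leq\abs{z}\leq1$. This bound is
integrable over the unit disc, while $\na u^\pm$ is bounded on $\{\abs{z}\geq1\}$, so
the second part follows.
\end{proof}

\section{The distance function and the second variation}\label{sect:distance}

\begin{proof}[Proof of Lemma \ref{lemma:distance}]
The gradient of the function $s$ on $T$ is the unit vector field $\partial_s$. Hence
$\Hess s(\partial_s,\cdot)=0$, and Bochner's formula gives
$$\partial_s(\Delta_Ts)=-\abs{\Hess s}^2-\Ric(\partial_s,\partial_s).$$
On $\{s=0\}$ the right hand side equals $-V$, and $\Delta_Ts=0$ because $\om$ is
minimal. We can therefore write $\Delta_Ts=-sW$, where $W$ is smooth on
$S^2\times[-\delta,\delta]$ and $W(\cdot,0)=V$.

At a given point of $S^2$ the differential of the weakly conformal map $w$ sends an
orthonormal basis to $\lambda e_1,\lambda e_2$, where $\lambda^2=\frac12\abs{\na w}^2$
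and $e_1,e_2,e_3$ is an orthonormal basis of the tangent space of $T$. As $w$ is
harmonic, the chain rule for $f=s\circ w$ gives
$$\Delta f=\lambda^2\big(\Hess s(e_1,e_1)+\Hess s(e_2,e_2)\big)
=-\lambda^2W(w)f-\lambda^2\Hess s(e_3,e_3).$$
Only the component of $e_3$ orthogonal to $\partial_s$ contributes to the last term,
so
\begin{align*}
\lambda^2\abs{\Hess s(e_3,e_3)}&\leq C\lambda^2\big(1-\langle e_3,\partial_s\rangle^2\big)\\
&=C\lambda^2\big(\langle e_1,\partial_s\rangle^2+\langle e_2,\partial_s\rangle^2\big)
=C\abs{\na f}^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:jacobi}]
Let $\Delta_gF+VF=0$. Given a vector field $X$ on $S^2$, set $Y:=F\nu+d\om(X)$ and
$\om_\eps:=\exp_\om(\eps Y)$. Then
$$\om_\eps^*g_N=g+\eps(\mathcal L_Xg-2F\,\II)+O(\eps^2).$$
The operator which sends $X$ to the trace-free part of $\mathcal L_Xg$ is elliptic.
Its cokernel consists of the trace-free and divergence-free symmetric tensors. These
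are the real parts of holomorphic quadratic differentials, and so vanish on $S^2$. We
can thus choose $X$ such that $\mathcal L_Xg-2F\,\II$ is a pointwise multiple of $g$.
The singular values $\lambda_1,\lambda_2$ of $d\om_\eps$ with respect to $g$ then
differ by $O(\eps^2)$.

On immersions consider the functional
$$D:=E-\Area=\frac12\int_{S^2}(\lambda_1-\lambda_2)^2\,dv_g .$$
It is non-negative and vanishes at $\om$, so $d^2D(\om)$ is positive semi-definite. As
$D(\om_\eps)=O(\eps^4)$, we have $d^2D(\om)(Y,Y)=0$, and hence $d^2D(\om)(Y,\cdot)=0$
by the Cauchy--Schwarz inequality. For every vector field $Y'$ along $\om$ the second
variation formula for the area now gives
$$d^2E(\om)(Y,Y')=d^2\!\Area(\om)(Y,Y')
=-\int_{S^2}(\Delta_gF+VF)\langle Y',\nu\rangle\,dv_g=0 .$$
By non-degeneracy $Y$ is induced by M\"obius transformations of the domain. It is
therefore tangent to $\om$, and $F=\langle Y,\nu\rangle=0$.
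\end{proof}

\end{document}
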